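\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Conservation laws with rough, spatially discontinuous flux]
{Pathwise solutions and collapse of interface connections for
conservation laws with rough, spatially discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a scalar conservation law driven by a continuous path, whose flux
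is uniformly convex in the state and jumps at $x=0$. Since the path changes
direction, two interface connections must be prescribed, one for its
increasing phases and one for its decreasing phases. When they have the same
flux level, the primitive of the solution depends Lipschitz continuously on
the path. When the levels differ and the lower one is critical, we prove
convergence of all piecewise monotone approximations of a given path, for
all but countably many values of the higher level. When the levels differ
and neither is critical, stability fails already at a linear path. Brownian
motion restores it, again up to countably many values of the higher level,
and the limit solution does not depend on the lower level. The proof rests
on showing that the path is squeezed between two functions of bounded
variation at the times when comparison could fail. We also derive $BV$
bounds away from the interface that involve only the oscillation of the
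path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:cl}
d\rho+f(x,\rho)_x\circ d\xi=0\quad\text{in }\,]0,T]\times\R,
\qquad\qquad \rho(0,\cdot)=\rho_0,
\end{equation}
where $\xi:[0,T]\to\R$ is a continuous path with $\xi(0)=0$, for instance a
Brownian trajectory, and
\begin{equation}\label{eq:flux}
f(x,\rho)=\begin{cases}f_l(\rho),&x<0,\\ f_r(\rho),&x>0,\end{cases}
\qquad\qquad f_l,f_r\in\mc C^2(\R),\quad f_l'',f_r''\geq\kappa>0 .
\end{equation}
The equation describes nonlinear transport through two adjacent media, by a
flow whose rate $\dot\xi$ fluctuates rapidly and changes sign.

The pathwise theory of conservation laws is due to Lions, Perthame and
Souganidis~\cite{LPS1}. It follows the theory of Lions and
Souganidis~\cite{LS,Sou} for Hamilton--Jacobi equations. Its basic theorem
says that the solutions driven by regular approximations of $\xi$ converge,
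and that the limit does not depend on the approximation. Fluxes that depend
smoothly on $x$ were treated in~\cite{LPS2,GeS}. For convex Hamiltonians,
stability estimates in the uniform norm of the path were obtained
in~\cite{See}, and the cancellations between increasing and decreasing
phases were analyzed in~\cite{GGLS,HKRS}. Neumann conditions were studied
in~\cite{GaS}. To our knowledge, no such convergence theorem is available
when the flux is discontinuous in space.

A new difficulty appears in that case. Even for $\xi(t)=t$, uniqueness
requires a condition at $x=0$, encoded by an \emph{interface connection}
\cite{AMG1,AKR,BKT}. Connections are parametrized by their flux level
$a\in[a_0,+\infty[$, where
\[
a_0\doteq\max\{\min f_l,\ \min f_r\}
\]
is called the \emph{critical} level. Where the path decreases, the flux
changes sign and a second connection has to be chosen. Thus
\eqref{eq:cl} comes with two levels: $a^+$ for the increasing phases and
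$a^-$ for the decreasing ones. They need not be equal. For example, if the
graphs of $f_l,f_r$ cross with slopes of opposite signs, vanishing viscosity
selects the level of the crossing point in one direction and the critical
level in the other (see~\cite{AKR}).

For a piecewise monotone path $\zeta$, the pair $(a^+,a^-)$ determines a
solution $\rho^\zeta$ by concatenation. Our first result describes its limit
as $\zeta$ approaches a Brownian path.

\begin{thm}\label{thm:brown}
Let $f$ satisfy~\eqref{eq:flux} and let $W$ be a Brownian motion on $[0,T]$.
There is a deterministic, at most countable set
$\mc N\subset\,]a_0,+\infty[$ with the following property. Assume that
$a^+=a^-$, or that $\max\{a^+,a^-\}\notin\mc N$. Then, almost surely:
\begin{enumerate}
\item for every $\rho_0\in\mathbf L^1\cap\mathbf L^\infty(\R)$ there is a
function $\rho$ such that, for every sequence of piecewise monotone paths
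$\zeta_n$ converging uniformly to $W$,
\[
\rho^{\zeta_n}(t,\cdot)\to\rho(t,\cdot)\quad\text{in }\
\mathbf L^1_{\rm loc}(\R)\qquad\forall\,t\in[0,T];
\]
\item if $a^+\neq a^-$, the limit $\rho$ does not change when the lower of
the two levels is replaced by $a_0$.
\end{enumerate}
If $f_l,f_r$ are positive multiples of $\rho^2$, one can take
$\mc N=\emptyset$.
\end{thm}

This is a consequence of a deterministic result, Theorem~\ref{thm:main},
which deals with arbitrary continuous paths. Its main ingredient is a
comparison principle between limits of approximate solutions with different
values of $a^+$. The principle is proved in three steps.
\begin{itemize}
\item[(I)] By counting local maxima, we show that the gap between two limit
solutions can reach a new record only at times when their primitives have a
particular shape at the interface.
\item[(II)] Using the strict convexity of $f_l,f_r$, we construct two
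functions of bounded variation that enclose $\xi$ and touch it at all such
times.
\item[(III)] After a change of time, $\xi$ is then differentiable at almost
all of these times. The problem is thereby reduced to almost monotone paths,
for which we have direct estimates.
\end{itemize}

We add a few comments on the results.
\begin{itemize}[leftmargin=16pt]
\item The case $a^+=a^-$ is much simpler than the others. It follows from
the inequalities~\eqref{eq:adj} between forward and backward operators, which
were used in~\cite{GGLS} for regular Hamiltonians. For unequal levels one of
these inequalities fails, and every oscillation of the path can alter the
flux through the interface. Most of the paper is devoted to showing that
these effects do not accumulate.
\item The \emph{collapse} of the lower connection in
Theorem~\ref{thm:brown}-(2) is caused by the roughness of the path. It does
not occur for a linear path, and this is why the problem is unstable there.
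\item We do not know whether $\mc N$ is empty for general fluxes. It arises
as the set of jumps of countably many monotone functions of the level, much
like the set of levels that fatten in a level set flow.
\end{itemize}

In \S\,\ref{sec:def} we introduce the solution operators, and in
\S\,\ref{sec:tools} we prove the estimates needed near the interface. The
deterministic results are stated in \S\,\ref{sec:main} and proved in
\S\,\ref{sec:proof}. In \S\,\ref{sec:bv} we derive the $BV$ bounds, which
turn convergence of primitives into strong convergence of solutions.
Appendix~\ref{app} contains the proof of some standard properties of the
operators.

\section{Definitions and setting}\label{sec:def}

\subsection{Connections and solution operators}
Let $\theta_l,\theta_r$ be the minimum points of $f_l,f_r$. The connection of
level $a\geq a_0$ is the pair $(A_a,B_a)$ defined by
\[
f_l(A_a)=f_r(B_a)=a,\qquad A_a\leq\theta_l,\qquad B_a\geq\theta_r .
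\]
We set $w_a(x)\doteq A_ax$ for $x\leq0$ and $w_a(x)\doteq B_ax$ for $x\geq0$.
For $x\neq0$, the map $a\mapsto w_a(x)$ is strictly increasing and strictly
concave.

We work with primitives of solutions. Let $f_l^*,f_r^*$ be the Legendre
transforms of $f_l,f_r$, and put
\[
L^a(x,q)\doteq f_l^*(q)\ \text{ if }x<0,\qquad
L^a(0,q)\doteq-a,\qquad
L^a(x,q)\doteq f_r^*(q)\ \text{ if }x>0 .
\]

\begin{defi}[{\bf Forward and backward operators}]
For a Lipschitz function $\ph$ and $s\geq0$, set
\begin{equation}\label{eq:Q}
\begin{aligned}
Q^a_s\ph(x)&\doteq\min\Big\{\ph(\eta(0))+\int_0^sL^a(\eta,\dot\eta)
\ :\ \eta(s)=x\Big\},\\
Q^a_{-s}\ph(x)&\doteq\max\Big\{\ph(\eta(s))-\int_0^sL^a(\eta,\dot\eta)
\ :\ \eta(0)=x\Big\},
\end{aligned}
\end{equation}
where $\eta$ ranges over the Lipschitz curves $[0,s]\to\R$.
\end{defi}

The first formula gives the flux-limited solution of $u_s+f(x,u_x)=0$ with
limiter $a$, see~\cite{IM}. Its derivative in $x$ is the entropy solution
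associated with the connection $(A_a,B_a)$, see~\cite{AMG2,CFGM}. Now let
$\widetilde\ph(x)\doteq-\ph(-x)$, and let $\widetilde Q$ be the operator
obtained by exchanging $f_l$ and $f_r$. Reversing curves in space and time
gives
\begin{equation}\label{eq:sym}
\big(Q^a_s\ph\big)^{\sim}=\widetilde Q^a_{-s}\widetilde\ph,\qquad s\in\R .
\end{equation}
Hence the derivative of the second formula in~\eqref{eq:Q} is the backward
solution operator of Ancona and Talamini~\cite{AT}. These identifications
serve to interpret the results; the proofs work directly with~\eqref{eq:Q}.

Fix a number $\Lambda$ not smaller than any of the levels under
consideration, and let
\[
\mc L\doteq\{\ph\in{\rm Lip}(\R)\ :\ f(x,\ph'(x))\leq\Lambda\ \text{ a.e.}\}.
\]
This class contains $w_a$ for $a\leq\Lambda$ and is closed under $\max$ and
$\min$. It contains any given Lipschitz function if $\Lambda$ is large. The
letters $C,V$ denote constants depending only on $f$ and $\Lambda$.

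\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item The extrema in~\eqref{eq:Q} are attained by a segment that does not
meet $\{x=0\}$, or by a curve made of a segment reaching $x=0$, a rest at
$x=0$, and a segment leaving it. Some of the pieces may be absent.
\item $Q^a_s$ preserves order and commutes with the addition of constants.
Hence it is a contraction for the uniform distance. Moreover
$Q^a_sQ^a_{s'}=Q^a_{s+s'}$ if $ss'\geq0$.
\item For $s\geq0$, the operator $Q^a_s$ commutes with $\min$ and is
nonincreasing in $a$, while $Q^a_{-s}$ is nondecreasing in $a$. Furthermore,
\begin{equation}\label{eq:adj}
Q^a_{-s}Q^a_s\ph\leq\ph\leq Q^a_sQ^a_{-s}\ph .
\end{equation}
\item If $\ph\in\mc L$, then $Q^a_s\ph\in\mc L$ and
$\|Q^a_s\ph-\ph\|_\infty\leq C|s|$. The optimal curves in (i) have speed at
most $V$. In particular, within $\mc L$, the value $Q^a_s\ph(x)$ depends only
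on the restriction of $\ph$ to $[x-V|s|,x+V|s|]$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. We enlarge $V$ so that $|f_i'|\leq V$ on
$\{f_i\leq\Lambda\}$, for $i=l,r$.

\subsection{Piecewise monotone paths}
Let $\mc P$ be the set of continuous paths $\zeta$ on $[0,T]$, with
$\zeta(0)=0$, that have finitely many intervals of monotonicity.

\begin{defi}
Given $\zeta\in\mc P$ and $s\leq t$, split $[s,t]$ into intervals of
monotonicity. To an interval on which $\zeta$ has increment $p$ associate the
operator $Q^{a^+}_p$ if $p\geq0$, and $Q^{a^-}_p$ if $p<0$. We denote by
$S^{a^+,a^-}_{s,t}(\zeta)$ the composition of these operators in
chronological order. We write $S_t$ for $S_{0,t}$ and $S^a$ for $S^{a,a}$.
If $\ph'=\rho_0$, we set
\[
\rho^\zeta(t,\cdot)\doteq\partial_x\,S^{a^+,a^-}_t(\zeta)\ph .
\]
\end{defi}

The definition is invariant under increasing changes of time. All estimates
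stated below on $[0,t]$ apply on $[s,t]$ to the path $\zeta-\zeta(s)$. We use
the notation
\[
\overline\zeta(t)\doteq\max_{[0,t]}\zeta,\qquad
\underline\zeta(t)\doteq\min_{[0,t]}\zeta,\qquad
\osc_J\zeta\doteq\max_J\zeta-\min_J\zeta .
\]
By Lemma~\ref{lem:basic}-(iii),
\begin{equation}\label{eq:order}
S^{\alpha,\gamma}_t(\zeta)\ph\leq S^a_t(\zeta)\ph
\qquad\text{whenever}\quad\gamma\leq a\leq\alpha .
\end{equation}

\begin{remark}\label{rem:sym}
By~\eqref{eq:sym}, exchanging $f_l$ with $f_r$, $a^+$ with $a^-$, and $\zeta$
with $-\zeta$ leads to an equivalent problem. It is therefore enough to
consider $a^+\geq a^-$.
\end{remark}

\section{Technical tools for the analysis near the interface}\label{sec:tools}

In this section all functions $\ph,\psi$ belong to $\mc L$, and
$a_0\leq\gamma\leq\alpha\leq\Lambda$.

\subsection{Equal levels}

\begin{lemma}\label{lem:dual}
Let $\xi,\zeta\in\mc P$ and $\delta\geq0$ satisfy $\delta+\xi-\zeta\geq0$ on
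$[0,t]$. Then
\[
\ph\leq Q^a_\delta\psi\qquad\Longrightarrow\qquad
S^a_t(\xi)\ph\leq Q^a_{\delta+\xi(t)-\zeta(t)}\,S^a_t(\zeta)\psi .
\]
\end{lemma}

\begin{proof}
The semigroup property and~\eqref{eq:adj} give
\begin{equation}\label{eq:comm}
Q^a_pQ^a_d\leq Q^a_{p+d}\leq Q^a_dQ^a_p\qquad\forall\,d\geq0,\ p\in\R .
\end{equation}
Consider an interval on which $\xi,\zeta$ are monotone, with increments
$p,q$. Let $d\geq 0$ and $d'=d+p-q\geq0$ be the values of $\delta+\xi-\zeta$
at its endpoints. Then $Q^a_pQ^a_d\leq Q^a_{p+d}\leq Q^a_{d'}Q^a_q$, so the
inequality propagates across the interval.
\end{proof}

Taking $\delta=\|\xi-\zeta\|_\infty$ and $\psi=\ph+C\delta$, and then
exchanging the two paths, we find
\begin{equation}\label{eq:lip}
\big\|S^a_t(\xi)\ph-S^a_t(\zeta)\ph\big\|_\infty\leq C\,\|\xi-\zeta\|_\infty .
\end{equation}
Thus $S^a_{s,t}(\xi)$ extends by continuity to all continuous paths. The
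extension preserves order and commutes with constants. Next, compare $\zeta$
with the zero path, taking $\delta=-\underline\zeta(t)$ and
$\psi=Q^\alpha_{-\delta}\ph$. Together with~\eqref{eq:order} this gives
\begin{equation}\label{eq:upper}
S^{\alpha,\gamma}_t(\zeta)\ph\leq
Q^\alpha_{\zeta(t)-\underline\zeta(t)}\,Q^\alpha_{\underline\zeta(t)}\ph .
\end{equation}

\subsection{Humps}
We call \emph{$\lambda$-characteristic} a line of slope $f_l'(A_\lambda)\leq0$
in $\{x\leq0\}$, or of slope $f_r'(B_\lambda)\geq0$ in $\{x\geq0\}$. Along a
curve $\eta$, consider the reduced Lagrangian
\begin{equation}\label{eq:ell}
\ell\doteq L^a(\eta,\dot\eta)+\lambda-\frac{d}{d\sigma}w_\lambda(\eta).
\end{equation}
Away from $x=0$ it is nonnegative by Fenchel's inequality, and it vanishes
along $\lambda$-characteristics. During a rest at $x=0$ it equals
$\lambda-a$.

\begin{lemma}\label{lem:trace}
Let $a,\lambda\in[a_0,\Lambda]$, and set
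$z(s,x)\doteq Q^a_s\ph(x)+\lambda s-w_\lambda(x)$. The point $(s,x)$ can be
joined to $\{0\}\times\R$ by a curve of speed at most $V$ along which
\begin{enumerate}[label=(\roman*)]
\item $z\geq z(s,x)$, if $s>0$ and $a\geq\lambda$, or if $s<0$ and
$a\leq\lambda$;
\item $z\leq z(s,x)$, if $s>0$ and $a\leq\lambda$, or if $s<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along any curve, followed in the direction of increasing $s$, the increment
of $z$ is at most $\int\ell$. Equality holds along optimal curves. If
$a\leq\lambda$, then $\ell\geq0$, and an optimal curve gives (ii) for $s>0$
and (i) for $s<0$.

For (i) with $s>0$, trace back the $\lambda$-characteristic through $(s,x)$,
and rest at $x=0$ if it gets there. For (ii) with $s<0$, follow a
$\lambda$-characteristic from $(s,x)$ up to time $0$. It can rest at $x=0$
only if $\lambda=a_0$. In both cases $\ell\leq0$ along the curve.
\end{proof}

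In particular, $Q^\alpha_sw_\alpha=w_\alpha-\alpha s$ for all $s\in\R$.

A \emph{hump} of a continuous function is a compact interval on which its
maximum exceeds the values at both endpoints. We let $N_\alpha(\ph)$ be the
supremum of the numbers of humps of $\ph-w_\alpha$ with pairwise disjoint
interiors. A hump survives small uniform perturbations, so $N_\alpha$ is
lower semicontinuous. The next lemma is a version of the lap number principle
of~\cite{Mat}.

\begin{lemma}\label{lem:sturm}
Let $\psi=Q^\alpha_s\ph$ or $\psi=Q^\gamma_{-s}\ph$, with $s>0$. Then
$N_\alpha(\psi)\leq N_\alpha(\ph)$. If $\psi-w_\alpha$ has a hump in
$[-R,R]$, then $\ph-w_\alpha$ has one in $[-R-Vs,R+Vs]$.
\end{lemma}

\begin{proof}
Given $k$ humps of $\psi-w_\alpha$, there are points $x_0<\dots<x_{2k}$ such
that the value at each point of odd index exceeds the values at its two
neighbours. Apply Lemma~\ref{lem:trace} with $\lambda=\alpha$, using (i) at
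the odd points and (ii) at the even ones. The curves issuing from consecutive
points cannot meet, because $z$ is strictly larger on one than on the other.
Their endpoints at time $0$ are therefore ordered in the same way, and they
determine $k$ humps of $\ph-w_\alpha$.
\end{proof}

The backward level matters only when there is a hump near the interface.

\begin{lemma}\label{lem:nohump}
If $\ph-w_\alpha$ has no hump in $[-Vs,Vs]$, then
$Q^\gamma_{-s}\ph=Q^\alpha_{-s}\ph$.
\end{lemma}

\begin{proof}
We may assume $\alpha>a_0$. Since $Q^\gamma_{-s}\ph\leq Q^\alpha_{-s}\ph$, it
suffices to find an optimal curve for $Q^\alpha_{-s}\ph(x)$ that does not
rest at $x=0$. Put $z=\ph-w_\alpha$, and take $a=\lambda=\alpha$
in~\eqref{eq:ell}. Up to a term independent of the curve, we are maximizing
$z(\eta(s))-\int\ell$, and $\ell\geq0$.

Let an optimal curve rest on $[s_1,s_2]$ and end at $y$. If $z(y)>z(0)$,
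replace the rest by an $\alpha$-characteristic on the side of $y$, and
translate the last segment accordingly. This does not change $\int\ell$. The
new endpoint $y'$ lies beyond $y$, with $|y'|\leq Vs$. Hence
$z(y')\geq z(y)$, since otherwise the interval between $0$ and $y'$ would be
a hump.

If $z(y)\leq z(0)$, consider the two $\alpha$-characteristics leaving $x=0$
at time $s_1$. By the absence of humps, one of them ends at a point where
$z\geq z(0)$. We follow it on $[s_1,s]$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
Let $\zeta\in\mc P$ satisfy $\overline\zeta-\zeta\leq\delta$ on $[0,t]$.
Assume that $Q^\alpha_s\psi-w_\alpha$ has no hump in $[-V\delta,V\delta]$ for
any $s\in[0,\overline\zeta(t)]$. Then
\begin{equation}\label{eq:lower}
S^{\alpha,\gamma}_t(\zeta)\psi\geq
Q^\alpha_{\zeta(t)-\overline\zeta(t)}\,Q^\alpha_{\overline\zeta(t)}\psi .
\end{equation}
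\end{lemma}

\begin{proof}
We argue by induction on the intervals of monotonicity. On an increasing
interval the inequality propagates by the second inequality
in~\eqref{eq:comm}. On a decreasing interval $\overline\zeta$ is constant. By
Lemma~\ref{lem:nohump}, the right hand side of~\eqref{eq:lower} equals
$Q^\gamma_{\zeta-\overline\zeta}Q^\alpha_{\overline\zeta}\psi$, and the
inequality propagates by the semigroup property of $Q^\gamma$.
\end{proof}

\begin{coro}\label{cor:local}
Let $\zeta\in\mc P$ and $\omega\doteq\osc_{[0,t]}\zeta$. Then:
\begin{enumerate}[label=(\roman*)]
\item $S^{\alpha,\gamma}_t(\zeta)\ph(x)\geq
Q^\alpha_{\zeta(t)-\overline\zeta(t)}Q^\alpha_{\overline\zeta(t)}\ph(x)$ for
$|x|\geq4V\omega$;
\item $\|S^{\alpha,\gamma}_t(\zeta)\ph-\ph\|_\infty\leq C\omega$;
\item if $\ph-w_\alpha$ is constant on $[-3V\omega,3V\omega]$, then
$S^{\alpha,\gamma}_t(\zeta)\ph=S^\alpha_t(\zeta)\ph$.
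\end{enumerate}
\end{coro}

\begin{proof}
(i) Let $x\geq4V\omega$; the other case is analogous. Let $\psi\in\mc L$
coincide with $\ph$ on $[2V\omega,+\infty[$ and have, to the left of this
half-line, the largest slope allowed in $\mc L$. Then $\psi\leq\ph$, and
$\psi-w_\alpha$ is nondecreasing on $]-\infty,2V\omega]$. By
Lemma~\ref{lem:sturm}, Lemma~\ref{lem:lower} applies with $\delta=\omega$. By
finite speed of propagation, the right hand side of~\eqref{eq:lower} at $x$
does not change if $\psi$ is replaced by $\ph$.

(ii) For $|x|\geq4V\omega$ the bound follows from (i) and~\eqref{eq:upper}.
It extends to all $x$ because the functions in $\mc L$ are uniformly
Lipschitz.

(iii) Lemma~\ref{lem:lower} applies to $\ph$ with $\delta=\omega$. At each
time $\tau\leq t$, the bounds in~\eqref{eq:upper} and~\eqref{eq:lower} both
equal $\ph-\alpha\zeta(\tau)$ on $[-V\omega,V\omega]$. Hence
Lemma~\ref{lem:nohump} applies on every decreasing interval.
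\end{proof}

\subsection{Almost monotone paths}

\begin{lemma}\label{lem:mono}
Let $\sigma\neq0$, $b\doteq|\sigma|t$ and $0<\eps\leq1$. Let $\zeta\in\mc P$
satisfy $|\zeta(\tau)-\sigma\tau|\leq\eps b$ on $[0,t]$. Then
\[
S^{\alpha,\gamma}_t(\zeta)\ph(0)\geq
\begin{cases}
Q^\alpha_b\ph(0)-C\eps\,b,&\text{if }\sigma>0,\\[2pt]
Q^{a_0}_{-b}\ph(0)-C\sqrt\eps\,b,&\text{if }\sigma<0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
\textbf{1.} Let $\sigma>0$. Put $\delta=2\eps b$, $m=\overline\zeta(t)$ and
$h=Q^\alpha_m\ph(0)+\alpha m$. Then $\overline\zeta-\zeta\leq\delta$ and
$|m-b|\leq\delta$. Since curves may rest at $x=0$, the map
$s\mapsto Q^\alpha_s\ph(0)+\alpha s$ is nonincreasing. Thus, for a suitable
constant $C_1$,
\[
Q^\alpha_s\ph+\alpha s-w_\alpha\geq h-C_1\delta
\qquad\text{on }[-V\delta,V\delta],\quad 0\leq s\leq m .
\]
Set $\psi=\min\{\ph,\,w_\alpha+h-C_1\delta\}$. As $Q^\alpha_s$ commutes with
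$\min$, the function $Q^\alpha_s\psi-w_\alpha$ equals the constant
$h-C_1\delta-\alpha s$ on $[-V\delta,V\delta]$. Lemma~\ref{lem:lower} then
yields
\[
S^{\alpha,\gamma}_t(\zeta)\ph(0)\geq Q^\alpha_m\psi(0)-C\delta
\geq Q^\alpha_b\ph(0)-C\delta .
\]

\textbf{2.} Let $\sigma<0$, and write
$u(\tau)=S^{\alpha,\gamma}_\tau(\zeta)\ph$. An optimal curve
$\eta:[0,b]\to\R$ for $Q^{a_0}_{-b}\ph(0)$ rests at $x=0$ on some interval
$[0,s_2]$, and then moves with constant velocity. Let
$k=\lceil\eps^{-1/2}\rceil$. Choose a partition $(\tau_j)$ of $[0,t]$ with at
most $k+1$ intervals, each of length at most $t/k$, that contains the time
$t-s_2/|\sigma|$. Put $e_j=|\sigma|(\tau_{j+1}-\tau_j)$.

On each of these intervals $\zeta$ has oscillation at most $5b/k$, and it
rises by at most $2\eps b$. Let $d=20Vb/k$. By
Corollary~\ref{cor:local}-(i), for $|x|\geq d$ we have
\begin{equation}\label{eq:step}
u(\tau_{j+1},x)\geq Q^\alpha_{-e_j}u(\tau_j)(x)-C\eps b
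\geq u(\tau_j,x+qe_j)-e_jf_i^*(q)-C\eps b,
\end{equation}
whenever $x$ and $x+qe_j$ lie on the same side $i\in\{l,r\}$ of the
interface.

Translate the moving piece of $\eta$ by $d$ away from the interface. Place
the rest at distance $d$ from the interface, on a side where
$f_i^*(0)=-\min f_i=-a_0$. The total action of the two pieces is unchanged.
Sum~\eqref{eq:step} along them. The three spatial jumps that we have
introduced, of length at most $2d$, cost at most $Cd$. Therefore
\[
u(t,0)\geq Q^{a_0}_{-b}\ph(0)-C\big((k+1)\eps b+b/k\big),
\]
which is the desired bound.
\end{proof}

\section{Main results for continuous paths}\label{sec:main}

Let $\mc X$ be the set of primitives of functions in
$\mathbf L^1\cap\mathbf L^\infty(\R)$. Let $\mc D\subset\mc X$ consist of the
primitives of compactly supported step functions. For the uniform distance,
$\mc D$ is separable and dense in $\mc X$.

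\begin{defi}[{\bf Stability}]
The pair $(a^+,a^-)$ is \emph{stable at} a continuous path $\xi$ if, for
every $\ph\in\mc X$ and every sequence $\zeta_n\in\mc P$ converging uniformly
to $\xi$, the functions $S^{a^+,a^-}_t(\zeta_n)\ph(x)$ converge uniformly on
$[0,T]\times\R$. The limit is then independent of the sequence. Its
derivative in $x$ is called the \emph{pathwise solution} of~\eqref{eq:cl}
with datum $\rho_0=\ph'$.
\end{defi}

A time $t\in\,]0,T[$ is a \emph{point of decrease} of $\xi$ if
$\xi(s)\geq\xi(t)\geq\xi(s')$ for all $s\leq t\leq s'$ close enough to $t$.

\begin{thm}\label{thm:main}
Let $f$ satisfy~\eqref{eq:flux}.
\begin{enumerate}
\item Every pair $(a,a)$ is stable at every continuous path, and the
Lipschitz estimate~\eqref{eq:lip} holds.
\item For every continuous path $\xi$ there is an at most countable set
$\mc N(\xi)$ such that, for all $a^+\in\,]a_0,+\infty[\,\setminus\,\mc N(\xi)$:
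\begin{enumerate}
\item the pair $(a^+,a_0)$ is stable at $\xi$;
\item if $\xi$ has no point of decrease, all the pairs $(a^+,a^-)$ with
$a_0\leq a^-<a^+$ are stable at $\xi$, and they give the same solution.
\end{enumerate}
\item If $a_0<a^-<a^+$, the pair $(a^+,a^-)$ is not stable at the path
$\xi(t)=-t$.
\end{enumerate}
\end{thm}

The corresponding statements for $a^+<a^-$ follow from Remark~\ref{rem:sym},
with points of increase in place of points of decrease.

\begin{remark}
The solution in (2) is in general different from the solutions obtained with
equal levels $a^+$ or $a_0$. Take $f_l=f_r=\rho^2/2$, so that $a_0=0$, and
let $\ph=0$ and $\beta>0$. The pair $(0,0)$ gives the primitive $u\equiv0$.
The pair $(\beta,\beta)$ gives $u(t,0)=-\beta\xi(t)$. For the pair
$(\beta,0)$, \eqref{eq:order} gives $u\leq0$. Applying~\eqref{eq:upper} from
a time at which $\xi$ attains its minimum on $[0,t]$, we then get
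\[
u(t,0)\leq-\beta\Big(\xi(t)-\min_{[0,t]}\xi\Big).
\]
\end{remark}

To state the comparison principle, we say that $u$ is an
\emph{$(a^+,a^-)$-limit} for $\xi$ with datum $\ph$ if it is the uniform
limit on $[0,T]\times\R$ of $S^{a^+,a^-}_t(\zeta_n)\ph$, for some sequence
$\zeta_n\in\mc P$ converging uniformly to $\xi$.

\begin{thm}\label{thm:comp}
Let $a_0\leq\gamma\leq\alpha<\beta$, let $\ph\in\mc D$, and let $\xi$ be a
continuous path. Assume that $\gamma=a_0$, or that $\xi$ has no point of
decrease. If $u$ is a $(\beta,\gamma)$-limit and $v$ is an
$(\alpha,a_0)$-limit for $\xi$, both with datum $\ph$, then $u\leq v$.
\end{thm}

The two limits may come from unrelated approximations of $\xi$. For a common
approximation and $\gamma=a_0$, the inequality would be immediate from
Lemma~\ref{lem:basic}-(iii).

\section{Proofs of the main results}\label{sec:proof}

\subsection{Outline of the proof}
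Theorem~\ref{thm:comp} is proved in Parts 1--4, and the other results are
deduced from it in Parts 5 and 6.
\begin{itemize}[leftmargin=48pt]
\item[\bf Part 1.] We collect the properties of limits and introduce the gap
$M(t)=\sup_x(u-v)(t,x)$.
\item[\bf Part 2.] At all but finitely many of the times when $M$ reaches a
new record, the supremum is attained at $x=0$, and $u-w_\alpha$ has a local
maximum there.
\item[\bf Part 3.] Near such times, $\xi$ lies between two functions of
bounded variation.
\item[\bf Part 4.] The record values of $M$ form a null set, so that
$M\leq0$.
\item[\bf Part 5.] Monotonicity in the level turns the comparison principle
into uniqueness of limits.
\item[\bf Part 6.] We specialize to Brownian motion.
\end{itemize}

\subsection{Part 1 - Existence and properties of limits}\label{sec:p1}
Let $\ph\in\mc D$, $a^-\leq a^+$ and $\zeta_n\to\xi$, and choose $\Lambda$ so
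that $\ph\in\mc L$. By Corollary~\ref{cor:local}-(ii), the functions
$S^{a^+,a^-}_t(\zeta_n)\ph(x)$ are equicontinuous in $(t,x)$.
By~\eqref{eq:upper} and Corollary~\ref{cor:local}-(i), they equal
$\ph(x)-f(x,0)\zeta_n(t)$ outside a compact set independent of $n$. Hence a
subsequence converges uniformly on $[0,T]\times\R$.

Now let $u,v$ be as in Theorem~\ref{thm:comp}, and let $\zeta_n$ be the
sequence that generates $v$. Since the operators are contractions, for
$s\leq t$ we have
\begin{equation}\label{eq:restart}
v(t)=\lim_{n\to\infty}S^{\alpha,a_0}_{s,t}(\zeta_n)\,v(s)
\qquad\text{uniformly on }\R .
\end{equation}
The analogous identity for $u$, together with~\eqref{eq:order}, gives
\begin{equation}\label{eq:usub}
u(t)\leq S^a_{s,t}(\xi)\,u(s)\qquad\forall\,a\in[\gamma,\beta].
\end{equation}
By Lemma~\ref{lem:sturm}, \eqref{eq:restart} and lower semicontinuity, the
integer valued function $t\mapsto N_\alpha(v(t))$ is nonincreasing. It is
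finite, because $\ph-w_\alpha$ has finitely many affine pieces.

Set
\[
M(t)\doteq\sup_{x\in\R}\big(u(t,x)-v(t,x)\big).
\]
Then $M(0)=0$, and Corollary~\ref{cor:local}-(ii) yields
\begin{equation}\label{eq:Mosc}
|M(t)-M(s)|\leq C\osc_{[s,t]}\xi .
\end{equation}
We call $t\in\,]0,T]$ a \emph{record time} if $M(s)<M(t)$ for all $s<t$. Let
$\mc R$ be the set of record times at which $N_\alpha(v(\cdot))$ is left
continuous. Only finitely many record times are excluded. Since $M$ is
continuous, every value in $]0,\max M]$ is attained at a record time.
Therefore Theorem~\ref{thm:comp} will follow once we prove that
\begin{equation}\label{eq:goal}
M(\mc R)\ \text{ has Lebesgue measure zero.}
\end{equation}

\subsection{Part 2 - The shape of the solutions at record times}
For $r>0$, consider the compact set
\[
K_r\doteq\big\{t\in[0,T]\ :\ u(t,x)-w_\alpha(x)\leq u(t,0)\quad
\forall\,|x|\leq r\big\}.
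\]

\begin{lemma}\label{lem:record}
If $t\in\mc R$, then $M(t)=u(t,0)-v(t,0)$, and $t\in K_r$ for some $r>0$.
\end{lemma}

\begin{proof}
\textbf{1.} Suppose that $u(t,0)-M(t)<v(t,0)$, and fix $h$ strictly between
these two numbers. By continuity there is $r>0$ such that, for all $s<t$
close to $t$,
\[
u(s)-M(s)<h+w_\alpha<v(s)\qquad\text{on }[-r,r].
\]
The function $\psi\doteq\max\{u(s)-M(s),\,\min\{v(s),h+w_\alpha\}\}$ belongs
to $\mc L$. It lies between $u(s)-M(s)$ and $v(s)$ on $\R$, and it equals
$h+w_\alpha$ on $[-r,r]$. Take $s$ so close to $t$ that
$3V\osc_{[s,t]}\xi<r$. By~\eqref{eq:restart},
Corollary~\ref{cor:local}-(iii) and~\eqref{eq:usub},
\[
v(t)\geq S^\alpha_{s,t}(\xi)\psi\geq S^\alpha_{s,t}(\xi)u(s)-M(s)
\geq u(t)-M(s).
\]
Thus $M(t)\leq M(s)$, a contradiction.

\textbf{2.} We claim that $z\doteq v(t)-w_\alpha$ has a local maximum at $0$.
Suppose not, and choose $k=N_\alpha(v(t))$ humps of $z$ with disjoint
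interiors. If one of them contains $0$, then $z(0)$ is strictly less than the
maximum of $z$ on that hump. We can therefore shrink the hump so that it no
longer contains $0$. Thus we may assume that all $k$ humps are disjoint from
some interval $[-r,r]$.

These humps survive small uniform perturbations. Hence there is $\eps>0$ such
that
\[
\|\psi-v(t)\|_\infty<\eps,\quad N_\alpha(\psi)\leq k
\qquad\Longrightarrow\qquad
\psi-w_\alpha\ \text{ has no hump in }[-r,r].
\]
Take $s<t$ so close to $t$ that $N_\alpha(v(s))=k$ and $\osc_{[s,t]}\xi$ is
small compared with $\eps$ and $r$. By Lemma~\ref{lem:sturm} and
Corollary~\ref{cor:local}-(ii), the implication applies to
$\psi=S^{\alpha,a_0}_{s,\tau}(\zeta_n)v(s)$, for all $\tau\in[s,t]$ and all
large $n$. By Lemma~\ref{lem:nohump}, the level $a_0$ can then be replaced by
$\alpha$ on every decreasing interval. Letting $n\to\infty$, we obtain
$v(t)=S^\alpha_{s,t}(\xi)v(s)$. Together with~\eqref{eq:usub}, this again
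gives $M(t)\leq M(s)$, a contradiction.

\textbf{3.} By the two previous steps, for $x$ near $0$ we have
\[
u(t,x)-w_\alpha(x)\leq z(x)+M(t)\leq v(t,0)+M(t)=u(t,0).\qedhere
\]
\end{proof}

\subsection{Part 3 - Squeezing the path}
This is where the strict inequality $\alpha<\beta$ and the strict convexity
of the fluxes are used.

\begin{lemma}\label{lem:squeeze}
Every $t_0\in K_r$ has a neighbourhood $J$ in $[0,T]$, which is a compact
interval, on which there are continuous functions $\xi^\flat,\xi^\sharp$ of
bounded variation such that
\[
\xi^\flat\leq\xi\leq\xi^\sharp\quad\text{on }J,\qquad\qquad
\xi^\flat=\xi=\xi^\sharp\quad\text{on }J\cap K_r .
\]
\end{lemma}

\begin{proof}
Fix levels $\alpha<\lambda_1<\lambda_2<\lambda_3\leq\beta$ with
$\lambda_2=(\lambda_1+\lambda_3)/2$. For $j=1,2,3$ set
\[
g_j(t)\doteq\max_{|x|\leq r}\big(u(t,x)-w_{\lambda_j}(x)\big),\qquad\quad
m_j(t)\doteq g_j(t)+\lambda_j\xi(t).
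\]

\textbf{1.} There is $c>0$ such that $w_{\lambda_j}\geq w_\alpha+c|x|$. Hence,
for $t\in K_r$,
\begin{equation}\label{eq:peak}
u(t,x)-w_{\lambda_j}(x)\leq u(t,0)-c|x|\qquad\forall\,|x|\leq r .
\end{equation}
In particular $g_1=g_2=g_3=u(\cdot,0)$ on $K_r$.

By~\eqref{eq:peak} at $t_0$, for $t$ in a small interval $J$ around $t_0$ the
maxima defining $g_j(t)$ are attained in $[-r/2,r/2]$. The same holds, for
large $n$, for the approximate solutions that generate $u$. Split their paths
into monotone pieces with increments smaller than $r/(2V)$ in absolute value.
Since $\gamma\leq\lambda_j\leq\beta$, Lemma~\ref{lem:trace}-(i) applies to
each piece. It shows that the analogue of $m_j$ for the approximate solutions
is nonincreasing on $J$. Passing to the limit, $m_1,m_2,m_3$ are continuous
and nonincreasing on $J$.

\textbf{2.} From $w_{\lambda_1}\leq w_{\lambda_3}$ we get $g_3\leq g_1$, that
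is,
\[
\xi\geq\xi^\flat\doteq\frac{m_3-m_1}{\lambda_3-\lambda_1}.
\]
The maps $a\mapsto B_a$ and $a\mapsto-A_a$ are strictly concave. Hence there
is $\vartheta\in\,]1/2,1[$ such that
$w_{\lambda_2}\geq(1-\vartheta)w_{\lambda_1}+\vartheta w_{\lambda_3}$ on
$\R$. It follows that $g_2\leq(1-\vartheta)g_1+\vartheta g_3$, that is,
\[
\xi\leq\xi^\sharp\doteq
\frac{(1-\vartheta)m_1+\vartheta m_3-m_2}{(\vartheta-\frac12)(\lambda_3-\lambda_1)}.
\]
Both inequalities are equalities on $K_r$, where $g_1=g_2=g_3$.
\end{proof}

\subsection{Part 4 - Conclusion of the proof of Theorem~\ref{thm:comp}}
By Lemma~\ref{lem:record}, $\mc R$ is covered by the compact sets $K_{1/k}$,
$k\in\mathbb N$. Each of them is covered by finitely many of the intervals
given by Lemma~\ref{lem:squeeze}. To prove~\eqref{eq:goal}, it thus suffices
to show that $M(P)$ is a null set, where
\[
P\doteq\mc R\cap K_r\cap J
\]
and $J$ is one such interval.

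On $J$, take as new time variable the sum of $t$ and of the total variations
of $\xi^\flat$ and $\xi^\sharp$ up to time $t$. This change of time is a
homeomorphism, and we keep the same notation. The functions
$\xi^\flat,\xi^\sharp$ are now $1$-Lipschitz. Consequently
$|\xi(\tau)-\xi(t)|\leq|\tau-t|$ for all $t\in P$ and $\tau\in J$.
By~\eqref{eq:Mosc}, the restriction of $M$ to $P$ is Lipschitz. Let
$\widehat M$ be a Lipschitz extension of it to $J$.

Outside a null subset of $P$, a point $t\in P$ has the following properties:
it is interior to $J$; it is a limit from the left of points of $P$; and
$\xi^\flat,\xi^\sharp,\widehat M$ are differentiable at $t$. Fix such a point.
The nonnegative function $\xi^\sharp-\xi^\flat$ vanishes at $t$, so
$\xi^\flat$ and $\xi^\sharp$ have the same derivative $\sigma$ there. Hence
$\xi$ is differentiable at $t$, with derivative $\sigma$. We claim that
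\begin{equation}\label{eq:claim}
M(t)-M(s)\leq o(t-s)\qquad\text{as }s\uparrow t .
\end{equation}
Put $b=|\sigma|(t-s)$, and note that
$|\xi(\tau)-\xi(s)-\sigma(\tau-s)|\leq o(t-s)$ uniformly for $\tau\in[s,t]$.

\smallskip
\noindent\textsc{Case 1:} $\sigma=0$. Then~\eqref{eq:claim} follows
from~\eqref{eq:Mosc}.

\smallskip
\noindent\textsc{Case 2:} $\sigma>0$. By~\eqref{eq:usub} with $a=\alpha$ and
by~\eqref{eq:lip},
\[
u(t,0)\leq Q^\alpha_bu(s)(0)+o(b).
\]
By~\eqref{eq:restart} and Lemma~\ref{lem:mono},
\[
v(t,0)\geq Q^\alpha_bv(s)(0)-o(b).
\]
Since $u(s)\leq v(s)+M(s)$ and $M(t)=u(t,0)-v(t,0)$, we
obtain~\eqref{eq:claim}.

\smallskip
\noindent\textsc{Case 3:} $\sigma<0$. Then $t$ is a point of decrease of
$\xi$, so by assumption $\gamma=a_0$. We may thus use~\eqref{eq:usub} with
$a=a_0$, and argue as in Case 2 with $Q^{a_0}_{-b}$ in place of
$Q^\alpha_b$.

\smallskip
As $t$ is a record time, $M(t)-M(s)>0$. Letting $s\uparrow t$ along $P$, we
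deduce from~\eqref{eq:claim} that $\widehat M'(t)=0$. A Lipschitz function of
one variable maps null sets to null sets, and it maps the set of its critical
points to a null set. Therefore $M(P)$ is null. This proves~\eqref{eq:goal},
and with it Theorem~\ref{thm:comp}.\qed

\subsection{Part 5 - Proof of Theorem~\ref{thm:main}}\label{sec:p5}
Statement (1) is~\eqref{eq:lip}.

\smallskip
\noindent\emph{Proof of (2).} For $\alpha\geq a_0$ and $\ph\in\mc D$, define
\[
U_\alpha(\xi;\ph,t,x)\doteq\lim_{\delta\downarrow0}\ \inf\Big\{
S^{\alpha,a_0}_t(\zeta)\ph(x)\ :\ \zeta\in\mc P,\
\|\zeta-\xi\|_\infty<\delta\Big\}.
\]
This quantity is nonincreasing in $\alpha$ and lower semicontinuous in $\xi$.
It is $1$-Lipschitz in $\ph$. For fixed $\ph$, it is equicontinuous in
$(t,x)$ as $\alpha$ ranges in a bounded set.

We say that $\beta>a_0$ is \emph{regular} for $\xi$ if
$\alpha\mapsto U_\alpha(\xi;\ph,t,x)$ is left continuous at $\beta$ for all
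$(\ph,t,x)$. By the continuity properties just listed, it suffices to check
this on a fixed countable dense set of triples. A monotone function has at
most countably many jumps. Hence the set $\mc N(\xi)$ of non regular levels
is at most countable.

Let $\beta$ be regular, let $\gamma\in[a_0,\beta[$, and assume that
$\gamma=a_0$ or that $\xi$ has no point of decrease. Let $u$ be a
$(\beta,\gamma)$-limit with datum $\ph\in\mc D$. Since
$S^{\beta,\gamma}\geq S^{\beta,a_0}$, we have $u\geq U_\beta$.

Now fix $(t,x)$ and $\alpha\in\,]\gamma,\beta[$. By Part 1 there is an
$(\alpha,a_0)$-limit $v$ with $v(t,x)=U_\alpha(\xi;\ph,t,x)$.
Theorem~\ref{thm:comp} then gives $u(t,x)\leq U_\alpha(\xi;\ph,t,x)$. Letting
$\alpha\uparrow\beta$, we conclude that $u=U_\beta$.

Thus all limits coincide, and they do not depend on $\gamma$. By the
compactness proved in Part 1, every approximating sequence converges. The
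conclusion extends from $\mc D$ to $\mc X$ because the operators are
contractions.

\smallskip
\noindent\emph{Proof of (3).} We use the theorem of Dvoretzky, Erd\H os and
Kakutani~\cite{DEK}: almost surely, a Brownian path has no point of increase
and no point of decrease. By the Cameron--Martin theorem, the same holds for
$t\mapsto-t+W(t)/k$. Hence there are continuous paths $\xi_k$ without points
of decrease that converge uniformly to $\xi(t)=-t$.

Choose $\ph\in\mc D$ with $\ph(0)=0$, $\ph'=\theta_l$ on $]-VT,0[$,
$\ph'=\theta_r$ on $]0,VT[$, and $\ph'=0$ elsewhere. Here $V$ corresponds to
some $\Lambda\geq\max\{a^+,f_l(0),f_r(0)\}$. Since $f(x,\ph')\leq a_0$ on
$[-VT,VT]$, Fenchel's inequality and finite speed of propagation give
$Q^{a_0}_{-T}\ph(0)\leq a_0T$.

By Theorem~\ref{thm:comp} and~\eqref{eq:order}, every $(a^+,a^-)$-limit for
$\xi_k$ lies below $S^{a_0}_t(\xi_k)\ph$. By~\eqref{eq:lip} and a diagonal
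argument, there are paths $\zeta_k\in\mc P$ converging uniformly to $\xi$
such that
\[
\limsup_{k\to\infty}S^{a^+,a^-}_T(\zeta_k)\ph(0)\leq Q^{a_0}_{-T}\ph(0)
\leq a_0T .
\]
On the other hand $\xi$ itself belongs to $\mc P$, and the curve resting at
$x=0$ gives
\[
S^{a^+,a^-}_T(\xi)\ph(0)=Q^{a^-}_{-T}\ph(0)\geq a^-T>a_0T .
\]
The sequence $\zeta_1,\xi,\zeta_2,\xi,\dots$ therefore violates
stability.\qed

\subsection{Part 6 - Proof of Theorem~\ref{thm:brown}}
By Remark~\ref{rem:sym} and Theorem~\ref{thm:main}-(1), we may assume that
$a^+>a^-$. The final set $\mc N$ is the union of the set constructed below
and of its analogue for the exchanged fluxes.

For each triple $(\ph,t,x)$ in the countable set used in Part 5, consider
\[
\alpha\mapsto\mathbb E\big[U_\alpha(W;\ph,t,x)\big].
\]
This function is nonincreasing, and it is finite by
Corollary~\ref{cor:local}-(ii). Let $\mc N$ be the set of all jump points of
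these functions in $]a_0,+\infty[$. If $\beta\notin\mc N$, then by dominated
convergence each of the nonnegative random variables
$\lim_{\alpha\uparrow\beta}U_\alpha-U_\beta$ has zero mean. Hence $\beta$ is
almost surely regular for $W$.

By~\cite{DEK} and Theorem~\ref{thm:main}-(2b), almost surely the primitives
converge uniformly, to a limit that does not depend on $a^-$. Almost surely
$\osc_{[0,t]}W>0$ for all $t>0$. Strong convergence of the derivatives then
follows from Corollary~\ref{cor:strong} below.

Finally, let $f_l,f_r$ be positive multiples of $\rho^2$, so that $a_0=0$.
Rescaling the parameter of the curves in~\eqref{eq:Q} gives
\[
Q^{\mu^2a}_{s/\mu}(\mu\ph)=\mu\,Q^a_s\ph\qquad\forall\,\mu>0 .
\]
Thus $\beta$ is regular for $\xi$ if and only if $\mu^2\beta$ is regular for
$\xi/\mu$. Regularity is preserved by changes of time and by restriction to a
shorter interval. Choose $\beta_0>0$ that is almost surely regular for
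Brownian motion on every interval $[0,k]$, $k\in\mathbb N$. Since $\mu W$ is a
Brownian motion up to a linear change of time, $\beta_0$ is almost surely
regular for $\mu W$. Therefore $\mu^2\beta_0$ is almost surely regular for
$W$, for each $\mu>0$.\qed

\section{$BV$ bounds and strong convergence}\label{sec:bv}

We use two classical facts about a single flux with $f''\geq\kappa$. Let
$Q_s$, $s\in\R$, denote the operators~\eqref{eq:Q} for that flux, with no
interface, and let $\omega>0$.

First, Ole\u{\i}nik's estimate gives $(Q_{-\omega}\psi)''\geq-1/(\kappa\omega)$.
Second, the characteristics issuing from the datum $Q_{-\omega}\psi$ do not
meet at times in $]0,\omega[$. The solution is classical on this interval,
hence reversible (see e.g.~\cite{CP}):
\begin{equation}\label{eq:rev}
Q_{e-\overline e}\,Q_{\overline e}\,Q_{-\omega}\psi=Q_e\,Q_{-\omega}\psi
\qquad\text{for }0\leq e\leq\overline e\leq\omega .
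\end{equation}
For fluxes independent of $x$, related regularity estimates were proved
in~\cite{GG,HKRS}.

\begin{prop}\label{prop:bv}
Let $a^+,a^-\in[a_0,\Lambda]$, $\rho_0=\ph'$ with $\ph\in\mc L$, and
$\zeta\in\mc P$. If $\osc_{[0,t]}\zeta>0$, then for all $0<r<R$,
\[
{\rm Tot.Var.}\big(\rho^\zeta(t,\cdot),\ \{r\leq|x|\leq R\}\big)\leq
\frac{C\,R}{\min\{r,\ \osc_{[0,t]}\zeta\}} .
\]
\end{prop}

\begin{proof}
We may assume $a^+\geq a^-$, and we consider the side $x>0$. Write
$u(\tau)=S^{a^+,a^-}_\tau(\zeta)\ph$ and
$\omega=\min\{r/(8V),\osc_{[0,t]}\zeta\}$. Choose $s<t$ with
$\osc_{[s,t]}\zeta=\omega$. Let $t_1<t_2$ be times at which $\zeta$ attains
its two extreme values on $[s,t]$. Suppose that the maximum comes first; the
other case is symmetric.

On $[t_1,t_2]$, the bounds in~\eqref{eq:upper} and
Corollary~\ref{cor:local}-(i) coincide. Hence
$u(t_2)=Q^{a^+}_{-\omega}u(t_1)$ for $x\geq4V\omega$.

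Put $e=\zeta(t)-\zeta(t_2)$ and $\overline e=\max_{[t_2,t]}\zeta-\zeta(t_2)$,
so that $0\leq e\leq\overline e\leq\omega$. The same two bounds on $[t_2,t]$
give, for $x\geq r$,
\[
Q_{e-\overline e}\,Q_{\overline e}\,Q_{-\omega}u(t_1)\leq u(t)\leq
Q_e\,Q_{-\omega}u(t_1).
\]
Here we have used finite speed of propagation: none of the optimal curves
reaches the interface, so the operators are those of the flux $f_r$ alone.

By~\eqref{eq:rev}, $u(t)=Q_eQ_{-\omega}u(t_1)$ on $[r,+\infty[$. The
derivative of $Q_{-\omega}u(t_1)$ is bounded and satisfies Ole\u{\i}nik's
estimate. Its total variation on $[r-V\omega,R+V\omega]$ is therefore at most
$CR/\omega$. The evolution $Q_e$ does not increase the total variation on
domains of determinacy, and the conclusion follows.
\end{proof}

\begin{coro}\label{cor:strong}
Let $(a^+,a^-)$ be stable at $\xi$, and let $\rho$ be the pathwise solution
with datum $\rho_0\in\mathbf L^1\cap\mathbf L^\infty(\R)$. If
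$\osc_{[0,t]}\xi>0$, then $\rho(t,\cdot)$ satisfies the bound of
Proposition~\ref{prop:bv} with $\xi$ in place of $\zeta$. Moreover,
$\rho^{\zeta_n}(t,\cdot)\to\rho(t,\cdot)$ in $\mathbf L^1_{\rm loc}(\R)$ for
every sequence $\zeta_n\in\mc P$ converging uniformly to $\xi$.
\end{coro}

\begin{proof}
The functions $\rho^{\zeta_n}(t,\cdot)$ are uniformly bounded, and they
converge to $\rho(t,\cdot)$ in the sense of distributions. By
Proposition~\ref{prop:bv} and Helly's theorem, they are precompact in
$\mathbf L^1_{\rm loc}(\R)$. The bound passes to the limit by lower
semicontinuity of the total variation.
\end{proof}

\appendix
\section{Properties of the forward and backward operators}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) By Jensen's inequality, a curve that stays on one side of the interface
can be replaced by a segment without increasing its action. Similarly, an
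excursion from $x=0$ on the side $i$ costs at least $f_i^*(0)\geq-a_0\geq-a$
per unit time, so it can be replaced by a rest. We are left with a finite
dimensional family of curves. The action is lower semicontinuous on this
family, and coercive because $f_l^*,f_r^*$ are superlinear.

(ii)--(iii) Let $D_s(y,x)$ be the least action of a curve going from $y$ to
$x$ in time $s$. Then
\[
Q^a_s\ph(x)=\min_y\{\ph(y)+D_s(y,x)\},\qquad
Q^a_{-s}\psi(y)=\max_x\{\psi(x)-D_s(y,x)\}.
\]
Hence $\psi\leq Q^a_s\ph$ if and only if $Q^a_{-s}\psi\leq\ph$, which
gives~\eqref{eq:adj}. The semigroup property follows by concatenating curves.
The other assertions can be read off these formulas, since $D_s$ is
nonincreasing in $a$.

(iv) A function $\ph$ belongs to $\mc L$ if and only if
\[
\ph(x)-\ph(y)\leq D_s(y,x)+\Lambda s\qquad\forall\,x,y\in\R,\ s>0 .
\]
Necessity follows from Fenchel's inequality along the curves in (i), and from
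$a\leq\Lambda$. Sufficiency follows by testing with short segments. The
displayed condition is equivalent to $Q^a_s\ph\geq\ph-\Lambda s$ for all
$s>0$, and also to $Q^a_{-s}\ph\leq\ph+\Lambda s$ for all $s>0$. By (ii), the
first form is preserved by the forward operators and the second by the
backward ones. Thus $\mc L$ is invariant.

Constant curves give the opposite inequalities $Q^a_s\ph\leq\ph+Cs$ and
$Q^a_{-s}\ph\geq\ph-Cs$. It follows that $(s,x)\mapsto Q^a_s\ph(x)$ is
Lipschitz, with a constant depending only on $f$ and $\Lambda$. The action of
a segment of an optimal curve equals the increment of this function along the
segment. Hence its velocity $q$ satisfies $f_i^*(q)\leq C(1+|q|)$, which
bounds $|q|$.
\end{proof}

\end{document}
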